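\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Discrete magnetic cusps and the unweighted $\ell^2$ space]
{Discrete magnetic cusps and the unweighted $\ell^2$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10, 05C63, 47B25, 81Q10}
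\keywords{discrete cusp, magnetic Laplacian, holonomy, form-domain,
counting function}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gol\'enia and Truc on
the magnetic Laplacian of a discrete cusp. When the cross-section has
non-trivial holonomy, the form-domain is the unweighted $\ell^2$ space. This
single observation replaces both the diagonalization of the model operator and
the form inequalities between the Laplacian and the degree.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field may confine a particle that would otherwise escape along a
cusp. For manifolds, this is studied in \cite{GoMo,MoTr}. Gol\'enia and Truc
\cite{GT} found the same effect on a class of weighted graphs, the discrete
cusps. Their main result, \cite[Theorem 2.14]{GT}, identifies the form-domain
of the magnetic Laplacian, decides when its resolvent is compact, and locates
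its eigenvalues. The purpose of this note is to prove the whole of that theorem
in fewer steps.

Let us fix the vocabulary. A \emph{graph} $\Gc=(\Ec,\Vc,m)$ consists of a
countable set $\Vc$, a symmetric map $\Ec:\Vc\times\Vc\to[0,\infty)$, and a
weight $m:\Vc\to(0,\infty)$. We write $v\sim w$ when $\Ec(v,w)>0$. As in
\cite{GT}, graphs are connected, have no loops, and each vertex has finitely
many neighbors. We use two norms,
\[
\|f\|^2:=\sum_{v\in\Vc}m(v)|f(v)|^2
\quad\mbox{and}\quad
\|f\|_0^2:=\sum_{v\in\Vc}|f(v)|^2 .
\]
They define the Hilbert space $\ell^2(\Vc,m)$ and the \emph{unweighted} space
$\ell^2(\Vc,1)$. A \emph{magnetic potential} is an antisymmetric function
$\theta$ on the oriented edges, with values in $\R/2\pi\Z$. On the space
$C_c(\Vc)$ of finitely supported functions, set
\[
Q_{\Gc,\theta}(f):=\frac12\sum_{v\in\Vc}\sum_{w\sim v}\Ec(v,w)
\big|f(v)-e^{\rmi\theta(v,w)}f(w)\big|^2 .
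\]
The \emph{magnetic Laplacian} $\Delta_{\Gc,\theta}$ is the self-adjoint operator
in $\ell^2(\Vc,m)$ associated with the closure of this form (the Friedrichs
extension). The \emph{degree} is $\deg_\Gc(v):=m(v)^{-1}\sum_w\Ec(v,w)$. As a
multiplication operator, it has the form-domain
\begin{equation}\label{e:degdom}
\Dc\big(\deg_\Gc^{1/2}(\cdot)\big)=
\Big\{f\in\ell^2(\Vc,m),\ \sum_{v\in\Vc}m(v)\deg_\Gc(v)|f(v)|^2<\infty\Big\}.
\end{equation}

A discrete cusp is a twisted product of an infinite graph $\Gc_1$ by a finite
graph $\Gc_2$, see Definition \ref{d:cusp}. In \cite{GT}, the Laplacian and the
degree are each compared with a model operator (Proposition 2.12 there). The
two comparisons are combined into form inequalities between the Laplacian and
the degree (Proposition 2.13), which give the equality of their form-domains.
Compactness is obtained separately, by diagonalizing the model of the Laplacian
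and examining its spectrum and multiplicities. The holonomy enters through the
classification of potentials up to gauge (Proposition 2.1 and Lemma 2.2). Later,
Bonnefont, Gol\'enia, Keller, Liu, and M\"unch \cite{BGKLM} characterized the
equality of the form-domains on general graphs, by means of the frustration
index and a co-area inequality, and so recovered part of the results of
\cite{GT}.

The mechanism of our proof is visible on the following cusp.

\begin{example}\label{x:intro}
Let $\Gc_1$ be the half-line $\N$ with $m_1(n)=e^{-n}$,
$\Ec_1(n,n+1)=e^{-n-1/2}$, and $\theta_1=0$. Let $\Gc_2$ be the triangle with
all weights equal to $1$, and set $\Gc:=\Gc_1\times_{\Vc_2}\Gc_2$.
\begin{enumerate}[1)]
\item If $\theta_2=\pi$ on each edge, the energy of $(a,b,c)$ on a triangle is
\[
|a+b|^2+|b+c|^2+|c+a|^2=|a|^2+|b|^2+|c|^2+|a+b+c|^2 .
\]
The form-domain of $\Delta_{\Gc,\theta}$ is $\ell^2(\Vc,1)$ and the resolvent is
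compact.
\item If $\theta_2=0$, the form-domain contains the constant functions and the
resolvent is not compact.
\end{enumerate}
\end{example}

In general, the energy carried by a copy of $\Gc_2$ does not depend on its
position in the cusp. If the holonomy is non-trivial, this energy is the square
of a norm on a finite-dimensional space, so it is equivalent to the sum of
squares. The total energy of the copies is then equivalent to $\|f\|_0^2$. Both
the equality of the form-domains and the compactness of the resolvent can be
read off from this fact. We therefore need no model for the degree, no
inequality between the Laplacian and the degree, no diagonalization, and no
classification of gauges.

Two ingredients are kept from \cite{GT}, and each is reproved in a few lines:
the criterion for a zero mode (Lemma \ref{l:hol}) and the comparison of the
Laplacian with its model (Proposition \ref{p:split}). The idea of bounding a
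magnetic energy from below through finite subgraphs that carry a flux appears
in \cite{CTT}. That the energy does not involve $m$, and that on a product it
is a sum over slices, is pointed out in \cite{BGKLM}. Lemma \ref{l:count} is
the classical counting version of the min-max principle, usually named after
Glazman \cite{Gl}. We include its proof, so that only the spectral theorem and
the definition of an operator by a closed form are taken for granted.

The note is organized as follows. Section \ref{s:hol} deals with the holonomy.
In Section \ref{s:setting} we define discrete cusps and split their energy.
Section \ref{s:count} recalls how to count eigenvalues. In Section
\ref{s:main} we state and prove the theorem, and return to Example
\ref{x:intro}.

\medskip
\noindent\textbf{Notation:} We set $\N:=\{0,1,\ldots\}$, and dimensions take
values in $\N\cup\{\infty\}$. For a self-adjoint operator $T\geq0$, we write
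$\Dc(T)$ for its domain and $\Nc_\lambda(T):=\dim\ran 1_{(-\infty,\lambda]}(T)$.
If $T$ has a compact resolvent, $\lambda_1(T)\leq\lambda_2(T)\leq\cdots$ are its
eigenvalues, repeated according to multiplicity. Statements of \cite{GT,BGKLM}
are numbered as in the arXiv versions.

\section{Main results}

\subsection{Holonomy and zero modes}\label{s:hol}

For a path $\gamma=(v_0,\ldots,v_N)$, set
$\theta(\gamma):=\sum_{j<N}\theta(v_j,v_{j+1})$. The \emph{holonomy}
$\Hol_\theta$ is the restriction of this map to closed paths, extended
additively to cycles. Thus $\Hol_\theta=0$ means that $\theta(\gamma)=0$ in
$\R/2\pi\Z$ for every closed path $\gamma$. For the next fact, compare
\cite[Lemma 2.2]{GT} and \cite[Proposition 2.1]{BGKLM}.

\begin{lemma}\label{l:hol}
On a finite graph $\Gc$, there is $g\neq0$ with $Q_{\Gc,\theta}(g)=0$ if and
only if $\Hol_\theta=0$.
\end{lemma}

\begin{proof}
We have $Q_{\Gc,\theta}(g)=0$ if and only if
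\begin{equation}\label{e:par}
g(v)=e^{\rmi\theta(\gamma)}g(w)
\quad\mbox{for all $v,w$ and every path $\gamma$ from $v$ to $w$.}
\end{equation}
By connectedness, a non-zero solution vanishes nowhere, and taking $v=w$ gives
$\Hol_\theta=0$. Conversely, let $\Hol_\theta=0$ and fix a vertex $o$. Then
$g(v):=e^{\rmi\theta(\gamma_v)}$ does not depend on the choice of a path
$\gamma_v$ from $v$ to $o$, and so it solves \eqref{e:par}.
\end{proof}

\subsection{The setting}\label{s:setting}

Let $\Gc_j=(\Ec_j,\Vc_j,m_j)$, $j=1,2$, be graphs with magnetic potentials
$\theta_j$, and let $\emptyset\neq\Ic\subset\Vc_2$. The graph
$\Gc=\Gc_1\times_\Ic\Gc_2$ has the vertex set $\Vc:=\Vc_1\times\Vc_2$, the weight
$m(x,y):=m_1(x)m_2(y)$, and two kinds of edges:
\begin{itemize}
\item $(x,y)\sim(x,y')$ for $x\in\Vc_1$ and $y\sim y'$, with weight
$\Ec_2(y,y')$ and potential $\theta_2(y,y')$;
\item $(x,y)\sim(x',y)$ for $x\sim x'$ and $y\in\Ic$, with weight
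$\Ec_1(x,x')$ and potential $\theta_1(x,x')$.
\end{itemize}
We denote the resulting magnetic potential by $\theta$.

\begin{definition}[\cite{GT}]\label{d:cusp}
The graph $\Gc_1\times_\Ic\Gc_2$ is a \emph{discrete cusp} when:
\begin{itemize}
\item[(H1)] $\Vc_1$ is infinite and $m_1$ tends to $0$ at infinity, i.e.,
$\{m_1\geq\varepsilon\}$ is finite for every $\varepsilon>0$;
\item[(H2)] $\Vc_2$ is finite;
\item[(H3)] $\deg_{\Gc_1}$ is bounded.
\end{itemize}
\end{definition}

The infiniteness of $\Vc_1$ is implicit in \cite{GT}. For a discrete cusp, $m$
tends to $0$ at infinity, and in particular it is bounded. We abbreviate
$Q_j:=Q_{\Gc_j,\theta_j}$ and set
\[
A:=m_1^{-1}(\cdot)\otimes\Delta_{\Gc_2,\theta_2},
\qquad
M:=\sup_{x\in\Vc_1}\deg_{\Gc_1}(x)\times\max_{y\in\Vc_2}\frac1{m_2(y)} .
\]
In other words, $A$ is the orthogonal sum of the matrices
$m_1(x)^{-1}\Delta_{\Gc_2,\theta_2}$ acting on the slices $\{x\}\times\Vc_2$, and
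$A^{1/2}=m_1^{-1/2}(\cdot)\otimes\Delta_{\Gc_2,\theta_2}^{1/2}$ is the orthogonal
sum of their square roots. On each slice, the factor $m_1(x)^{-1}$ cancels the
factor $m_1(x)$ in the scalar product. The form of $A$ and its domain are
therefore
\[
q(f):=\sum_{x\in\Vc_1}Q_2\big(f(x,\cdot)\big),
\qquad
\Fc:=\Dc(A^{1/2})=\{f\in\ell^2(\Vc,m),\ q(f)<\infty\}.
\]

\begin{proposition}\label{p:split}
For a discrete cusp, $\Dc(\Delta_{\Gc,\theta}^{1/2})=\Fc$ and
\begin{equation}\label{e:split}
q(f)\leq\|\Delta_{\Gc,\theta}^{1/2}f\|^2\leq q(f)+2M\|f\|^2,
\quad\mbox{for all } f\in\Fc.
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in C_c(\Vc)$. The edges of the first kind contribute $q(f)$ to
$Q_{\Gc,\theta}(f)$. Since $|a-b|^2\leq2|a|^2+2|b|^2$, the others contribute
\[
0\leq\sum_{y\in\Ic}Q_1\big(f(\cdot,y)\big)
\leq2\sum_{(x,y)\in\Vc}m_1(x)\deg_{\Gc_1}(x)|f(x,y)|^2\leq2M\|f\|^2 .
\]
So \eqref{e:split} holds on $C_c(\Vc)$. This space is a form core for
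$\Delta_{\Gc,\theta}$ by definition, and for $A$ by truncation to finitely many
slices. The two form norms are equivalent on it, hence the form-domains coincide
and \eqref{e:split} extends by continuity.
\end{proof}

\subsection{The counting function}\label{s:count}

Let $T\geq0$ be self-adjoint. By the spectral theorem, $T$ has a compact
resolvent if and only if $\Nc_\lambda(T)<\infty$ for every $\lambda$. In that
case, $\lambda_n(T)\leq\lambda$ if and only if $\Nc_\lambda(T)\geq n$.

\begin{lemma}\label{l:count}
For $\lambda\in\R$, $\Nc_\lambda(T)$ is the largest dimension of a subspace
$L\subset\Dc(T^{1/2})$ on which $\|T^{1/2}f\|^2\leq\lambda\|f\|^2$.
\end{lemma}

\begin{proof}
The range of $P:=1_{(-\infty,\lambda]}(T)$ is such a subspace. If
$0\neq f\in\Dc(T^{1/2})$ and $Pf=0$, then $\|T^{1/2}f\|^2>\lambda\|f\|^2$. Hence
$P$ is injective on any such $L$.
\end{proof}

\subsection{The form-domain and the eigenvalues}\label{s:main}

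The statement below is \cite[Theorem 2.14]{GT}, with the space $\ell^2(\Vc,1)$
added in \eqref{e:dom2}.

\begin{theorem}\label{t:main}
Let $\Gc=\Gc_1\times_\Ic\Gc_2$ be a discrete cusp and
$A=m_1^{-1}(\cdot)\otimes\Delta_{\Gc_2,\theta_2}$. Then
\begin{equation}\label{e:dom1}
\Dc\big(\Delta_{\Gc,\theta}^{1/2}\big)=
\Dc\big(m_1^{-1/2}(\cdot)\otimes\Delta_{\Gc_2,\theta_2}^{1/2}\big)
\end{equation}
and, for all $\lambda\geq0$,
\begin{equation}\label{e:count}
\Nc_{\lambda-2M}(A)\leq\Nc_\lambda(\Delta_{\Gc,\theta})\leq\Nc_\lambda(A).
\end{equation}
In addition:
\begin{enumerate}[1)]
\item The resolvent of $\Delta_{\Gc,\theta}$ is compact exactly when
$\Hol_{\theta_2}\neq0$.
\item When $\Hol_{\theta_2}\neq0$,
\begin{equation}\label{e:dom2}
\Dc\big(\Delta_{\Gc,\theta}^{1/2}\big)=\ell^2(\Vc,1)=
\Dc\big(\deg_\Gc^{1/2}(\cdot)\big)
\end{equation}
and
\begin{equation}\label{e:asymp}
\lim_{n\to\infty}\frac{\lambda_n(\Delta_{\Gc,\theta})}{\lambda_n(A)}=1 .
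\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{p:split} gives \eqref{e:dom1} and, through Lemma \ref{l:count},
also \eqref{e:count}.

Suppose that $\Hol_{\theta_2}=0$. By Lemma \ref{l:hol}, each of the infinitely
many slices supports a non-zero element of $\ker A$. Thus
$\Nc_{2M}(\Delta_{\Gc,\theta})\geq\Nc_0(A)=\infty$, and the resolvent is not
compact.

Suppose now that $\Hol_{\theta_2}\neq0$. By Lemma \ref{l:hol}, $Q_2^{1/2}$ is a
norm on the finite-dimensional space $\C^{\Vc_2}$, so it is equivalent to the
Euclidean norm. Summing over the slices, we get $c,C>0$ such that
\begin{equation}\label{e:key}
c\|f\|_0^2\leq q(f)\leq C\|f\|_0^2,\quad\mbox{for all } f:\Vc\to\C .
\end{equation}
As $m$ is bounded, $\ell^2(\Vc,1)\subset\ell^2(\Vc,m)$, and \eqref{e:key} says
that $\Fc=\ell^2(\Vc,1)$. Next,
\[
m(x,y)\deg_\Gc(x,y)=1_\Ic(y)\,m_1(x)\deg_{\Gc_1}(x)+\sum_{y'\in\Vc_2}\Ec_2(y,y').
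\]
The first term is non-negative and bounded. The second takes finitely many
values, all positive because $\Gc_2$ is connected and has an edge. So the space
\eqref{e:degdom} is also $\ell^2(\Vc,1)$, and \eqref{e:dom2} is proved.

Given $\lambda\geq0$, the set $K:=\{v\in\Vc,\ \lambda m(v)\geq c\}$ is finite.
If $f\in\Fc\setminus\{0\}$ vanishes on $K$, then
$q(f)\geq c\|f\|_0^2>\lambda\|f\|^2$. Restriction to $K$ is therefore injective
on every subspace on which $q\leq\lambda\|\cdot\|^2$. By \eqref{e:count} and
Lemma \ref{l:count},
\[
\Nc_\lambda(\Delta_{\Gc,\theta})\leq\Nc_\lambda(A)\leq|K|<\infty .
\]
Both operators thus have a compact resolvent, which completes 1). Finally,
\eqref{e:count} now reads
\[
\lambda_n(A)\leq\lambda_n(\Delta_{\Gc,\theta})\leq\lambda_n(A)+2M,
\quad\mbox{for all } n\geq1,
\]
and \eqref{e:asymp} follows since $\lambda_n(A)\to\infty$.
\end{proof}

It remains to justify the example of the introduction.

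\begin{proof}[Proof of Example \ref{x:intro}]
Since $\deg_{\Gc_1}\leq e^{1/2}+e^{-1/2}$, the graph is a discrete cusp. The
holonomy around the triangle is $\pi$ in the first case and $0$ in the second,
and Theorem \ref{t:main} applies. In the second case the constant function $1$
lies in $\Fc$, because $q(1)=0$ and $m$ is summable.
\end{proof}

\end{document}
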